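\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmen}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\bF}{\mathbb F}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ig}{Ig}

\title[A short proof of higher Hida theory]{A short proof of higher Hida theory for Drinfeld modular curves}
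\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Barrera Salazar, del Castillo and Rosso interpolated the ordinary coherent cohomology of a Drinfeld modular curve, together with Serre duality, over the Iwasawa algebra. We give a short proof of their theorem by inverting $U_\fp$ on the Igusa tower of the open modular curve.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hida \cite{Hida} showed that ordinary modular forms of varying weight are the specializations of a single module over an Iwasawa algebra. Boxer and Pilloni \cite{BP} obtained the same for the degree one coherent cohomology of modular curves. For Drinfeld modular forms, Nicole and Rosso \cite{NR} treated degree zero, with a control theorem in large weight. Barrera Salazar, del Castillo and Rosso \cite{BCR} then treated both degrees by the method of \cite{BP}. The purpose of this paper is to give a simpler proof of their main theorem.

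Let $A=\bF_q[T]$, let $\fp$ be a non-zero prime of $A$, and let $X$ be the compactified Drinfeld modular curve of level $\Gamma_1^\Delta(\fn)$ over the completion $A_\fp$. Write $D$ for its divisor of cusps, and $\omega$, $\omega_D$ for the Hodge bundles of the universal Drinfeld module and of its dual. Put $\Lambda=A_\fp\llbracket A_\fp^\times\rrbracket$, and let $k\colon\Lambda\to A_\fp$ be induced by $a\mapsto a^k$. The operator $T_\fp$ is normalized as in \cite{BCR}, and $e(T_\fp)=\lim_m T_\fp^{m!}$.

\begin{thmen}
There exist finite projective $\Lambda$-modules $M$ and $N$ with an action of the prime-to-$\fp$ Hecke algebra and, for every $k\geq3$, canonical Hecke equivariant isomorphisms
\begin{align*}
M\otimes_{\Lambda,k}A_\fp&\cong e(T_\fp)\HH^0(X,\omega^k),\\
N\otimes_{\Lambda,k}A_\fp&\cong e(T_\fp)\HH^1(X,\omega^{1-k}\otimes\omega_D(-2D)).
\end{align*}
There is also a perfect pairing $M\times N\to\Lambda$ whose specialization at every $k\geq 3$ is Serre duality.
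\end{thmen}

The modules are as follows. Let $S_n$ be the ring of functions modulo $\fp^n$ on the $n$-th Igusa cover of the ordinary locus, with the cusps removed. We put
\[
M=\varprojlim_n S_n[U_\fp^{-1}],\qquad N=\Hom_\Lambda(M,\Lambda),
\]
where the limit is taken along the trace maps. Three observations make the proof short.

First, we invert $U_\fp$ instead of constructing its projector. Localization preserves flatness and commutes with base change, so projectivity and control both reduce to one statement modulo $\fp$. The fact that $\Lambda$ is not noetherian plays no role, and we need neither a special filtration of $\Lambda$ nor the density of classical weights. Once $M$ is projective, degree one follows from Serre duality on $X$, without compact supports or condensed mathematics.

Second, $U_\fp$ removes poles at the cusps just as it does at the supersingular points, and one computation covers both (Proposition \ref{prop:poles}). All $\fp$-adic constructions can therefore be made on the open curve, where the prime-to-$\fp$ Hecke correspondences are \'etale.

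Third, the lift of Frobenius given by the canonical subgroup supplies everything we need at $\fp$. Its trace is divisible by $\fp$ because an inseparable extension has zero trace, and this replaces Serre--Tate theory. Its fixed vectors in $\omega$ form the Igusa tower, and this replaces the Hodge--Tate--Taguchi map.

No result of \cite{BCR} or \cite{NR} is used, but several ideas come from earlier work. Reducing control to a statement on the special fiber is Hida's strategy. The estimate at the supersingular points and the computation of the adjoint of $T_\fp$ follow \cite[\S\S3.2, 4.1]{BP} and \cite[\S\S4.2, 5]{BCR}. The construction of the Igusa tower from Frobenius is due to Katz \cite[Chapter 4]{Katz}, and Hattori \cite{Ha21} adapted it to Drinfeld modules. Ordinary parts are defined by localization in \cite[\S2.2]{CN}, and limits along traces in the Igusa tower appear in \cite{Cais}, among other places.

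The Theorem is the combination of Theorems \ref{thm:M} and \ref{thm:N}. In \S\ref{ss:compact}, which the proof does not need, we identify $M$ and $N$ with the modules of \cite{BCR}. In particular, $N$ is the ordinary part of a cohomology group with compact support.

\section{Drinfeld modular curves}

\subsection{Preliminaries}
Let $\varpi$ be the monic generator of $\fp$, let $d$ be its degree, and put $Q=q^d$, so that $A_\fp=\bF_Q\llbracket\varpi\rrbracket$. Frobenius always means the $Q$-th power map. A subscript $n$ on a scheme over $A_\fp$ denotes reduction modulo $\varpi^n$. We write $\tau$ for the $q$-th power map and $C$ for the Carlitz module. Modulo $\fp$, the element $\varpi$ acts on $C$ as $\tau^d$.

The ideal $\fn$ is prime to $\fp$ and has a prime factor of degree prime to $q-1$, and $\Delta$ is a complement of $\bF_q^\times$ in $(A/\fn)^\times$. A $\Gamma_1^\Delta(\fn)$-structure on a rank two Drinfeld module $E$ consists of an embedding $\lambda\colon C[\fn]\to E[\fn]$ and a generator $\mu$ of its cokernel, given up to $\Delta$. These structures form a finite \'etale cover of the base, so they lift uniquely along nilpotent thickenings. For $a,b\in(A/\fn)^\times$, the diamond operator $\dm{a,b}$ sends $(\lambda,\mu)$ to $(a\lambda,b\mu)$. It acts on sections by pull-back, and we put $\dm a=\dm{a,a}$.

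\subsection{The curves and their correspondences}
Let $Y$ be the affine moduli scheme of triples $(E,\lambda,\mu)$ over $A_\fp$, with universal Drinfeld module $\cE$. We take for granted the following standard description of the objects in the Theorem; see \cite{Ge,Ha21,Ha22}.

\begin{enumerate}
\item[(A)] The curve $X$ is smooth and projective over $A_\fp$, with geometrically connected fibers. The complement of $Y$ is the reduced divisor $D$, which is flat over $A_\fp$. The line bundle $\omega$ extends $\operatorname{Lie}(\cE)^{-1}$, and the diamond operators act on $(X,\omega)$. The coefficients of $\cE$ extend to sections of powers of $\omega$ on $X$, and along $D$ they define a Drinfeld module of rank one.

\item[(B)] The line bundle $\omega_D$ extends $\operatorname{Lie}(\cE^D)^{-1}$, and the Gauss--Manin connection gives the Kodaira--Spencer isomorphism $\omega\otimes\omega_D\cong\Omega^1_{X/A_\fp}(2D)$. On each fiber, $\omega$ and $\omega_D$ have the same positive degree. (They are even isomorphic; see \cite[Theorem 1.1]{Ha26}.)

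\item[(C)] For a monic prime $\ell\nmid\fn$, the curve $Y_0(\ell)$ classifies in addition a submodule scheme of $E[\ell]$ of rank $q^{\deg\ell}$. The quotient map is an isogeny $\pi\colon p_1^*\cE\to p_2^*\cE$ compatible with the level structures, and we define $\hat\pi$ by $\hat\pi\pi=\ell$. The maps $p_1,p_2\colon Y_0(\ell)\to Y$ are \'etale where $\ell$ is invertible. They extend to finite flat maps $X_0(\ell)\to X$ of degree $q^{\deg\ell}+1$, with $p_i^{-1}(Y)=Y_0(\ell)$. The maps $\pi^*$ and $\hat\pi^*$ between $p_1^*\omega$ and $p_2^*\omega$ extend to $X_0(\ell)$. (At a cusp, $\pi$ is an isogeny of Tate--Drinfeld modules with derivative $1$ or $\ell$.)
\end{enumerate}

\subsection{On the ordinary locus}
Over $Y_1$, the element $\varpi$ acts on $\cE$ as $(h+h_1\tau+\dots+h_d\tau^d)\tau^d$. The coefficient $h$ is the Hasse invariant. By (A), it is a section of $\omega^{Q-1}$ on $X_1$ that does not vanish at the cusps. Let $\fY^\ord=\operatorname{Spf}R$ be the locus $h\neq0$ in the $\varpi$-adic completion of $Y$, and put $R_n=R/\varpi^n$ and $Y_n^\ord=\operatorname{Spec}R_n$.

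Over $R$, the connected part $H^\can$ of $\cE[\fp]$ lifts $\ker\tau^d$. Hence $\cE/H^\can$ lifts the Frobenius twist of $\cE$, and we give it the level structure that lifts the twist of $(\lambda,\mu)$. This defines an $A_\fp$-linear lift of Frobenius $F\colon\fY^\ord\to\fY^\ord$ and a factorization of $\varpi$ as
\[
\cE\xrightarrow{\ \pi^\can\ }F^*\cE\xrightarrow{\ V\ }\cE .
\]
The isogeny $V$ is \'etale, because its derivative is $h$ modulo $\varpi$. The map $F$ is finite flat of degree $Q$, because this holds modulo $\varpi$ and $R$ is $\varpi$-adically complete and flat over $A_\fp$.

\begin{lem}\label{lem:components}
Over $\fY^\ord$, the completion of $Y_0(\varpi)$ is the disjoint union of two copies of $\fY^\ord$, on which $(p_1,p_2,\pi)$ equals respectively
\[
(\mathrm{id},\ \dm{\varpi,1}F,\ \pi^\can)\qquad\text{and}\qquad(F,\ \dm{1,\varpi},\ V).
\]
\end{lem}

\begin{proof}
Level structures can be compared modulo $\varpi$. There $\pi^\can=\tau^d$, and $\tau^d$ acts as $\varpi$ on $C[\fn]$ and trivially on the constant module $A/\fn$. So $\pi^\can$ carries $(\lambda,\mu)$ to $(\varpi F^*\lambda,F^*\mu)$. Since $V\pi^\can=\varpi$, the isogeny $V$ carries $F^*(\lambda,\mu)$ to $(\lambda,\varpi\mu)$. Thus both triples define maps to the ordinary part of the completion of $Y_0(\varpi)$.

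These maps are closed immersions, because in each triple one projection is an isomorphism. Their images are disjoint, because $V$ is \'etale and $\pi^\can$ is nowhere \'etale. Their degrees under $p_1$ are $1$ and $Q$, which add up to the degree of $p_1$.
\end{proof}

\section{Cohomological correspondences}

\subsection{Frobenius and \texorpdfstring{$U_\fp$}{Up}}
The trace $\tr_F\colon R\to R$ vanishes modulo $\varpi$, because $R_1$ is a domain and Frobenius is inseparable on its fraction field. So $u=\varpi^{-1}\tr_F$ is defined, and $u(aF(b))=u(a)b$ for $a,b\in R$.

\begin{defi}
An \emph{$F$-module} is an $R$-module $L$ with an $F$-semilinear endomorphism, again written $F$, whose linearization $R\otimes_{F,R}L\to L$ is bijective. We define $U\colon L\to L$ by
\[
U(aF(x))=u(a)x\qquad(a\in R,\ x\in L).
\]
\end{defi}

The operator $U$ is $A_\fp$-linear and commutes with morphisms of $F$-modules. It satisfies
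\begin{equation}\label{eq:U}
U(x\otimes Fy)=U(x)\otimes y,\qquad UF=0.
\end{equation}
The first identity, on a tensor product of $F$-modules, follows from the definition. The second holds because $\tr_F(1)=Q$ is zero in $R$.

The inverse of $V^*\colon\omega\xrightarrow{\sim}F^*\omega$ makes
\[
W^k=\HH^0(\fY^\ord,\omega^k)\qquad\text{and}\qquad W^k_n=W^k/\varpi^n=\HH^0(Y_n^\ord,\omega^k)
\]
into $F$-modules. The diamond operators commute with $F$, and hence with $U$. We put $U_\fp=U\dm{1,\varpi}$.

\subsection{The \texorpdfstring{$T_\fp$}{Tp} correspondence}
Let $\pi_k\colon p_2^*\omega^k\to p_1^*\omega^k$ be the $k$-th power of $\pi^*$. For $k\geq0$, put
\[
\theta_\ell=\tr_{p_1}\circ\,\pi_k\colon p_{1,*}p_2^*\omega^k\to\omega^k,\qquad T_\ell^\naive f=\theta_\ell(p_2^*f).
\]
For $\ell\neq\varpi$ we set $T_\ell=T_\ell^\naive$. These operators and the diamond operators generate the prime-to-$\fp$ Hecke algebra (see also Remark \ref{rmk:bad}). In weight $k$ we set $T_\fp=\varpi^{-\min(1,k)}T_\varpi^\naive$. All these operators commute, since their correspondences do.

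\begin{prop}\label{prop:T}
Let $k\geq2$. Then $\theta_\varpi$ is divisible by $\varpi$ on $X$, and $\varpi^{-1}\theta_\varpi$ maps $p_{1,*}p_2^*(\omega^k(-D))$ into $\omega^k(-D)$. Over $\fY^\ord$ we have
\[
T_\fp=U_\fp+\varpi^{k-1}F\dm{\varpi,1}.
\]
In particular, $T_\fp\equiv U_\fp$ modulo $\varpi$.
\end{prop}

\begin{proof}
On the first component in Lemma \ref{lem:components}, we have $\pi^*=\varpi(V^*)^{-1}$ and $\tr_{p_1}$ is the identity. On the second, $\pi^*=V^*$ and $\tr_{p_1}=\varpi u$. This gives the formula. It also shows that the map of vector bundles $\theta_\varpi$ vanishes on $Y_1^\ord$, and hence on the integral curve $X_1$.

A function vanishing on the boundary of $X_0(\varpi)$ is nilpotent on $p_1^{-1}(D)$, so its trace vanishes on the reduced scheme $D$. Thus $\theta_\varpi$ respects vanishing along $D$. So does $\varpi^{-1}\theta_\varpi$, since $D$ is flat over $A_\fp$.
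\end{proof}

\subsection{Serre duality}
Let $k\geq3$. By (B), the line bundle
\[
\mathcal D_k=\omega^{1-k}\otimes\omega_D(-2D)\cong\omega^{-k}\otimes\Omega^1_{X/A_\fp}
\]
has negative degree on the fibers, so $\HH^1(X_1,\omega^k)=0$. It follows that $\HH^0(X,\omega^k)/\varpi=\HH^0(X_1,\omega^k)$, and that Serre duality
\begin{equation}\label{eq:serre}
\HH^0(X,\omega^k)\times\HH^1(X,\mathcal D_k)\to A_\fp
\end{equation}
is a perfect pairing of finite free modules.

On the generic fiber, $T_\ell^\naive$ is defined on $\mathcal D_k$ by the same recipe as on $\omega^k$, with $\omega_D$ transported by the isogeny $\hat\pi^D\colon p_1^*\cE^D\to p_2^*\cE^D$. We rewrite it in terms of differentials. The map induced by $\pi$ on de Rham cohomology is horizontal, and it acts as $\pi^*$ and $\operatorname{Lie}(\pi^D)$ on the graded pieces of the Hodge filtration. Since $\hat\pi^D\pi^D=\ell$, Kodaira--Spencer turns $\pi^*\otimes(\hat\pi^D)^*$ into multiplication by $\ell$ on the differentials of $Y_0(\ell)$. Therefore
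\begin{equation}\label{eq:TH1}
T_\ell^\naive=\ell\cdot\tr_{p_1}\circ\,\pi_{-k}\circ p_2^*\qquad\text{on }\HH^1(X,\mathcal D_k)[1/\varpi],
\end{equation}
where $p_2^*$ and $\tr_{p_1}$ are the pull-back and trace of differentials. The weight of $\mathcal D_k$ is $2-k$, so here $T_\fp=\varpi^{k-2}T_\varpi^\naive$.

Let $T_\ell^t=\tr_{p_2}\circ\,\pi_k^{-1}\circ p_1^*$ be the operator on $\omega^k$ given by the transposed correspondence.

\begin{lem}\label{lem:adjoint}
Under \eqref{eq:serre}, the operators $\dm{a,b}$, $T_\ell$ $(\ell\neq\varpi)$ and $T_\fp$ on $\HH^1$ are adjoint to $\dm{a,b}^{-1}$, $\ell T_\ell^t$ and $\dm\varpi^{-1}T_\fp$ on $\HH^0$. In particular they preserve $\HH^1(X,\mathcal D_k)$, and \eqref{eq:serre} restricts to a perfect pairing between the images of $e(T_\fp)$.
\end{lem}

\begin{proof}
Serre duality is invariant under automorphisms and exchanges pull-backs with traces. So the adjoint of \eqref{eq:TH1} is $\ell T_\ell^t$ for every $\ell$. The Atkin--Lehner automorphism $w\colon\pi\mapsto\hat\pi$ of $Y_0(\ell)$ satisfies $p_1w=p_2$, $p_2w=\dm\ell p_1$ and $w^*\pi_k=\ell^k\pi_k^{-1}$. Hence $T_\ell^t=\ell^{-k}\dm\ell^{-1}T_\ell^\naive$, and the adjoint of $T_\fp$ is $\varpi^{k-1}T_\varpi^t=\dm\varpi^{-1}T_\fp$. As $\dm\varpi$ has finite order, the two projectors $e(T_\fp)$ are adjoint.
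\end{proof}

\section{The correspondence on the special fiber}

The following proposition is the geometric content of the Theorem.

\begin{prop}\label{prop:poles}
Let $k\geq3$ and $f\in\HH^0(Y_1^\ord,\omega^k)$. Then $U_\fp^mf\in\HH^0(X_1,\omega^k)$ for some $m\geq0$.
\end{prop}

\begin{proof}
Let $Z=X_1\smallsetminus Y_1^\ord$ be the set of cusps and supersingular points, and let $B$ be the semilocal ring of $X_1$ at $Z$. Over $B$, choose a generator $\eta$ of $\omega$ and an equation $t$ of $D$, and write $h=z\eta^{Q-1}$. Then $tz$ vanishes at every point of $Z$.

The rational sections of each power of $\omega$ on $X_1$ form an $F$-module. Since $V^*$ is multiplication by $h$, we have
\begin{equation}\label{eq:Flocal}
F(a\eta^j)=a^Qz^{-j}\eta^j
\end{equation}
for every rational function $a$. Isogenies preserve supersingularity, so $p_1^{-1}(Z)=p_2^{-1}(Z)$ as subsets of $X_0(\varpi)$. Proposition \ref{prop:T} in weight two therefore shows that $U_\fp$ preserves the sections of $\omega^2(-D)$ that are regular along $Z$. The diamond operators preserve them too, so
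\begin{equation}\label{eq:weight2}
U(tB\eta^2)\subset tB\eta^2 .
\end{equation}

For $m\geq0$, put $L_m=(tz)^{-m}B\eta^k$ and $s=(tz)^{-m}t^{-1}\eta^{k-2}$. By \eqref{eq:Flocal},
\[
F(s)\cdot tB\eta^2=(tz)^{-Qm}\,t^{1-Q}\,z^{2-k}\,B\eta^k\supset L_{m+1},
\]
where the inclusion holds because $Q\geq2$ and $k\geq3$. Now \eqref{eq:U} and \eqref{eq:weight2} give
\[
U(L_{m+1})\subset s\cdot U(tB\eta^2)\subset s\cdot tB\eta^2=L_m .
\]
The diamond operators preserve $D$ and $h$, so also $U_\fp(L_{m+1})\subset L_m$. Choose $m$ with $f\in L_m$. Then $U_\fp^mf$ lies in $L_0$, so it is regular along $Z$ as well as on $Y_1^\ord$.
\end{proof}

For a module $P$ on which $U_\fp$ acts, put
\[
P[U_\fp^{-1}]=\varinjlim\bigl(P\xrightarrow{U_\fp}P\xrightarrow{U_\fp}\cdots\bigr).
\]
Being a filtered colimit, this construction is exact, preserves flatness and commutes with base change. If $P$ has finitely many elements, then $e(U_\fp)P\to P[U_\fp^{-1}]$ is bijective by Fitting's lemma.

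\begin{cor}\label{cor:modp}
For $k\geq3$, restriction induces an isomorphism
\[
e(T_\fp)\HH^0(X,\omega^k)/\varpi\xrightarrow{\ \sim\ }W_1^k[U_\fp^{-1}].
\]
\end{cor}

\begin{proof}
The finite space $P=\HH^0(X,\omega^k)/\varpi=\HH^0(X_1,\omega^k)$ is contained in $W_1^k$, and $T_\fp=U_\fp$ on it. So the left side is $P[U_\fp^{-1}]$. By Proposition \ref{prop:poles}, $(W_1^k/P)[U_\fp^{-1}]=0$.
\end{proof}

\section{\texorpdfstring{$\fp$}{p}-adic theory}

\subsection{The Igusa tower}\label{ss:igusa}
Put $G_n=(A/\fp^n)^\times$ and $\Lambda_n=(A/\fp^n)[G_n]$, so that $\Lambda=\varprojlim\Lambda_n$. On an \'etale $R_n$-algebra $S$, the map $F$ extends uniquely to a lift of Frobenius. This makes $S$ an $F$-module, because the relative Frobenius of an \'etale map is an isomorphism. Let $\Ig_n(S)$ be the set of generators $\xi$ of $S\otimes_R W^1$ such that $F\xi=\xi$.

\begin{lem}\label{lem:igusa}
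The \'etale sheaf $\Ig_n$ is a $G_n$-torsor over $Y_n^\ord$.
\end{lem}

\begin{proof}
Take a local generator $\xi$ of $\omega$ and write $F\xi=c\xi$, with $c$ a unit. After multiplying $\xi$ by a solution of $cx^{Q-1}=1$, we have $c\equiv1$ modulo $\varpi$. If $c=1+\varpi^ib$ with $i\geq1$, multiply $\xi$ by $1+\varpi^iy$, where $y^Q-y+b=0$. Then $c\equiv1$ modulo $\varpi^{i+1}$. These equations define \'etale covers, so $\Ig_n$ has sections locally.

Two sections differ by an $F$-invariant unit, so it remains to show that $S^{F=1}=A/\fp^n$ when $\operatorname{Spec}S$ is connected. An invariant element satisfies $x^Q\equiv x$ modulo $\varpi$, and is therefore congruent to an element of $\bF_Q$. Subtract this element, divide by $\varpi$ using the flatness of $S$ over $A/\fp^n$, and apply induction on $n$.
\end{proof}

Thus $\Ig_n=\operatorname{Spec}S_n$ is a finite \'etale cover of $Y_n^\ord$ with a tautological $F$-invariant generator $\xi_n$ of $\omega$. We make $S_n$ a $\Lambda_n$-module by letting $a\in G_n$ act through the automorphism that sends $\xi_n$ to $a^{-1}\xi_n$. This action commutes with $F$. The diamond operators act on $S_n$ by transport of structure, so $U_\fp$ is defined on $S_n$ and is $\Lambda_n$-linear. Reduction of generators makes $S_{n+1}/\varpi^n$ a finite \'etale $S_n$-algebra.

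\begin{lem}\label{lem:flat}
The $\Lambda_n$-module $S_n$ is flat. The maps $f\mapsto\tr(f)$ and $f\mapsto\tr_{S_n/R_n}(f\xi_n^k)$ induce isomorphisms of $F$-modules
\[
S_{n+1}\otimes_{\Lambda_{n+1}}\Lambda_n\cong S_n,\qquad S_n\otimes_{\Lambda_n,k}A/\fp^n\cong W_n^k,
\]
and these are compatible as $n$ varies.
\end{lem}

\begin{proof}
The traces are sums over Galois groups, so they commute with $F$. They are compatible by transitivity. The other assertions can be checked after a faithfully flat \'etale base change that trivializes the torsors. If $R_n$ becomes $S$, then $S_n$ becomes $S[G_n]=S\otimes_{A/\fp^n}\Lambda_n$. This is flat over $\Lambda_n$, since $S$ is flat over $A/\fp^n$. The two maps become those induced by $G_{n+1}\to G_n$ and by $a\mapsto a^k$, for which the claim is clear.
\end{proof}

\subsection{Hecke operators}

\begin{lem}\label{lem:hecke}
The prime-to-$\fp$ Hecke algebra and the operators $T_\ell^t$ $(\ell\neq\varpi)$ act $\Lambda_n$-linearly on $S_n$. They commute with $U_\fp$ and with the maps of Lemma \ref{lem:flat}.
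\end{lem}

\begin{proof}
Let $R'$ be the ring of the formal ordinary locus of $Y_0(\ell)$. It is finite \'etale over $R$ through both $p_1$ and $p_2$. Extend $F$ to $R'$ through $p_1$. The isogeny $\pi$ identifies the two canonical subgroups, so it induces an isogeny between the quotients by them. This isogeny and $F^*\pi$ have the same source, and their kernels are \'etale and agree modulo $\varpi$. Hence they coincide. It follows that $F$ commutes with $p_2$ as well, and that $\pi$ commutes with $V$.

So $\pi^*\colon p_2^*\omega\xrightarrow{\sim}p_1^*\omega$ commutes with $F$. It therefore identifies the torsors $p_2^*\Ig_n$ and $p_1^*\Ig_n$, together with their tautological generators. Define $T_\ell=\tr_{p_1}p_2^*$ and $T_\ell^t=\tr_{p_2}p_1^*$ on $S_n$. The identifications respect composition of isogenies, so we obtain an action of the Hecke algebra. It commutes with the maps of Lemma \ref{lem:flat}, because traces are transitive and commute with base change.

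Finally, $F\colon R'\to R'$ is the base change of $F\colon R\to R$ along either $p_i$, so $\varpi^{-1}\tr_F$ on $R'$ extends $u$ in both cases. Thus the operator $U$ on $p_1^*S_n=p_2^*S_n$ is the same for both $R$-module structures. Each $p_i^*$ and $\tr_{p_i}$ is a morphism of $F$-modules for the corresponding structure, and so commutes with $U$.
\end{proof}

\begin{rmk}\label{rmk:bad}
This proof uses only that $p_1$ and $p_2$ are finite \'etale and that $\ker\pi$ is prime to $\fp$. Correspondences at the primes dividing $\fn$ can therefore be included in the Hecke algebra, with no change in what follows.
\end{rmk}

\section{Higher Hida theory}

\subsection{The module \texorpdfstring{$M$}{M}}
Put $M_n=S_n[U_\fp^{-1}]$. By Lemma \ref{lem:flat}, it is flat over $\Lambda_n$, and
\begin{equation}\label{eq:Mn}
M_{n+1}\otimes_{\Lambda_{n+1}}\Lambda_n=M_n,\qquad M_n\otimes_{\Lambda_n,k}A/\fp^n=W_n^k[U_\fp^{-1}].
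\end{equation}
Let $M=\varprojlim M_n$. By Lemma \ref{lem:hecke}, the Hecke algebra and the $T_\ell^t$ act on it.

\begin{thm}\label{thm:M}
The $\Lambda$-module $M$ is finite projective, and $M\otimes_\Lambda\Lambda_n=M_n$. For $k\geq3$, restriction to the ordinary locus induces an isomorphism
\[
\rho_k\colon e(T_\fp)\HH^0(X,\omega^k)\xrightarrow{\ \sim\ }M\otimes_{\Lambda,k}A_\fp
\]
that commutes with the prime-to-$\fp$ Hecke algebra and with the $T_\ell^t$ $(\ell\neq\varpi)$.
\end{thm}

\begin{proof}
The characters $a\mapsto a^k$ with $3\leq k\leq Q+1$ identify $\Lambda_1=\bF_Q[\bF_Q^\times]$ with a product of $Q-1$ copies of $\bF_Q$. Hence
\[
M_1=\bigoplus_{k=3}^{Q+1}W_1^k[U_\fp^{-1}],
\]
which is finite by Corollary \ref{cor:modp}.

Since $\bF_Q\subset A_\fp$, the ring $\Lambda$ is a $\Lambda_1$-algebra, and we may treat the $Q-1$ factors separately. As $\ker(G_n\to G_1)$ has order a power of the characteristic, each factor of $\Lambda_n$ is an artinian local ring with residue field $\bF_Q$. A flat module over such a ring is free, and every lift of a basis of its reduction is a basis. So, in each factor, a basis of $M_1$ lifts successively to bases of all the $M_n$, and in the limit to a basis of $M$. This proves the first assertion.

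It follows that $M\otimes_{\Lambda,k}A_\fp$ is finite free over $A_\fp$, and by \eqref{eq:Mn} it equals $\varprojlim_nW_n^k[U_\fp^{-1}]$. The restriction maps $\HH^0(X,\omega^k)\to W_n^k$ therefore define $\rho_k$, and it is equivariant by Lemma \ref{lem:hecke}. It is a map of finite free $A_\fp$-modules that is bijective modulo $\varpi$ by Corollary \ref{cor:modp}. Hence it is bijective.
\end{proof}

\begin{rmk}
Since $UF=0$, Proposition \ref{prop:T} gives $U_\fp T_\fp=U_\fp^2$. So $\rho_k$ also carries $T_\fp$ to $U_\fp$, exactly and not only modulo $\varpi$. The corresponding fact for Drinfeld oldforms is in \cite[\S2]{BV}.
\end{rmk}

\subsection{Duality for families}
Put $N=\Hom_\Lambda(M,\Lambda)$. Let $\dm{a,b}$ and $T_\ell$ act on $N$ as the adjoints of $\dm{a,b}^{-1}$ and $\ell T_\ell^t$.

\begin{thm}\label{thm:N}
The $\Lambda$-module $N$ is finite projective, and the evaluation pairing $M\times N\to\Lambda$ is perfect. For $k\geq3$, there is a canonical Hecke equivariant isomorphism
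\[
N\otimes_{\Lambda,k}A_\fp\cong e(T_\fp)\HH^1(X,\omega^{1-k}\otimes\omega_D(-2D))
\]
under which this pairing specializes to Serre duality.
\end{thm}

\begin{proof}
Since $M$ is finite projective, so is $N$, the pairing is perfect, and duality commutes with base change. Theorem \ref{thm:M} and Lemma \ref{lem:adjoint} then give
\[
N\otimes_{\Lambda,k}A_\fp\cong\Hom_{A_\fp}\bigl(e(T_\fp)\HH^0(X,\omega^k),A_\fp\bigr)\cong e(T_\fp)\HH^1(X,\mathcal D_k).
\]
The last isomorphism is Serre duality, so the pairings correspond. The Hecke actions correspond by the adjoint formulas of Lemma \ref{lem:adjoint}.
\end{proof}

This completes the proof of the Theorem.

\subsection{On cohomology with compact support}\label{ss:compact}
We end by comparing our modules with those of \cite{BCR}. The latter are defined on the formal ordinary locus $\fX^\ord$ of $X$, using the fact that the canonical subgroups, $F$ and $V^*$ extend across the cusps \cite{Ha21}. With these extensions, \S\ref{ss:igusa} applies verbatim over $X_n^\ord$ and gives rings $\overline S_n$.

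The Igusa tower of \cite{BCR} parametrizes the generators $s^*dz$ of $\omega$, where $s\colon H_n^\can\to C$ generates the Taguchi dual of the canonical subgroup of level $n$, and $dz$ is the standard differential of $C$. We have $F^*s=s\circ V$. Indeed, this holds modulo $\varpi$ because $\varpi$ acts on $C$ as $\tau^d$, and the Taguchi dual is \'etale. So these generators are $F$-invariant, and the two torsors agree. Consequently the universal sheaf $\omega^{\kappa^{un}}=(\mathcal O_{\Ig}\widehat\otimes\Lambda)^{A_\fp^\times}$ satisfies
\[
\HH^0(X_n^\ord,\omega^{\kappa^{un}}\otimes_\Lambda\Lambda_n)=(\overline S_n\otimes\Lambda_n)^{G_n}\cong\overline S_n .
\]

Let $\mathbf D(\omega^{\kappa^{un}})$ be the dual of $\omega^{\kappa^{un}}$ tensored with $\Omega^1_{X/A_\fp}$. Frobenius acts on the second factor as $\varpi^{-1}F^*$. By the computation preceding \eqref{eq:TH1}, this is the action induced by the Verschiebung isogenies on $\omega\otimes\omega_D$. Twisting $F$ or $U$ by a diamond operator does not affect the projectors below.

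\begin{prop}
The projectors $e(U_\fp)$ and $e(F)$ exist on the following groups, and
\[
M\cong e(U_\fp)\HH^0(\fX^\ord,\omega^{\kappa^{un}}),\qquad N\cong e(F)\HH^1_c(\fX^\ord,\mathbf D(\omega^{\kappa^{un}})).
\]
Under these isomorphisms, the pairing $M\times N\to\Lambda$ is Serre duality on $\fX^\ord$.
\end{prop}

\begin{proof}
The map $\overline S_n[U_\fp^{-1}]\to M_n$ is bijective for $n=1$ by Proposition \ref{prop:poles}. It is then bijective for all $n$, since both sides are flat over $\Lambda_n$. As $M_n$ is finite, for each $x\in\overline S_n$ some $U_\fp^ax-U_\fp^bx$ with $a\neq b$ is killed by a power of $U_\fp$. So the orbit of $x$ is finite. Hence $e(U_\fp)$ exists on $\overline S_n$, and its image maps isomorphically to $M_n$.

For a vector bundle $\mathcal V$ on $X_n^\ord$, Serre duality identifies $\HH^1_c(X_n^\ord,\mathcal V^\vee\otimes\Omega^1)$ with the $A/\fp^n$-dual of $\HH^0(X_n^\ord,\mathcal V)$, compatibly with traces along finite flat maps \cite[Appendix]{RD}. Thus
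\[
\HH^1_c(X_n^\ord,\mathbf D(\omega^{\kappa^{un}})\otimes_\Lambda\Lambda_n)=\Hom_{A/\fp^n}(\overline S_n,A/\fp^n)=\Hom_{\Lambda_n}(\overline S_n,\Lambda_n).
\]
The trace of differentials satisfies $\tr_F(a\cdot\varpi^{-1}F^*\alpha)=u(a)\alpha$ for a function $a$ and a differential $\alpha$, so $F$ is the adjoint of $U$. Therefore $e(F)$ exists in the profinite topology, and its image is $\Hom_{\Lambda_n}(M_n,\Lambda_n)$. Passing to the limit over $n$ gives the result.
\end{proof}

\end{document}
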